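\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathsf{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PAsm}{\mathcal{PA}\mathit{sm}}
\newcommand{\Eff}{\mathcal{E}\!\mathit{ff}}
\newcommand{\AC}{\textup{(AC)}}
\newcommand{\TCT}{\textup{(TCT)}}
\newcommand{\CTS}{\mathsf{CT}_{\Sigma}}
\newcommand{\CTE}{\mathsf{CT}_{\exists}}
\newcommand{\MLTT}{\mathbf{MLTT}}
\newcommand{\CIC}{\mathbf{CIC}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Str}{\mathsf{Stream}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\halt}{\mathbin{\downarrow}}
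\newcommand{\apart}{\mathrel{\#}}
\newcommand{\dfn}[1]{\textbf{\itshape #1}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Church's Thesis, Coinduction, and Proof Irrelevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A constructive theory meets the proofs-as-programs requirement of Maietti
and Sambin when it is consistent with the Axiom of Choice and Church's
Thesis together. The familiar obstruction is extensionality of functions.
We show that features found in intensional theories are obstructions as
well: case analysis on a coinductive type, proof irrelevance combined with
well-founded recursion, and the $\xi$-rule combined with the universal
property of the natural numbers. In particular, the type theories of Rocq
and of Lean refute Church's Thesis stated with a $\Sigma$-type, without any
axiom, although Martin-L\"of type theory is consistent with it. We also
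determine exactly which one-sorted finitary coinductive types are
compatible with the two principles.
\end{abstract}

\maketitle

\section*{Introduction}

Maietti and Sambin \cite{MS} proposed a test for whether the proofs of a
theory can be read as programs: the theory should be consistent with the
Axiom of Choice together with the formal Church's Thesis. Extensionality of
functions fails the test \cite{Tro,TvD}. This is a main reason why the
Minimalist Foundation \cite{M09} has two levels, the extensional one being
obtained from the intensional one by adding quotients. Maietti, Pasquali
and Rosolini \cite{MPR} found the same two levels in realizability: both
principles hold in the doctrine of variations on the category $\PAsm$ of
partitioned assemblies, and the elementary quotient completion of that
doctrine is the logic of the effective topos $\Eff$ \cite{Hyl}.

The question is then how much the intensional level may contain. The
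answers so far have been encouraging. The intensional level of the
Minimalist Foundation, which omits the $\xi$-rule, passes the test
\cite{IMMS}, and it still does with inductively and coinductively generated
topologies \cite{MMR}. P\'edrot \cite{Ped} settled a long-standing problem
by proving that Martin-L\"of type theory $\MLTT$, with the $\xi$-rule, is
consistent with the sentence
\[
\CTS:\qquad \Pi_{f:\NN\to\NN}\ \Sigma_{e:\NN}\ (\text{$e$ computes $f$}),
\]
which combines Church's Thesis with the relevant instance of choice. One
might expect the same of the intensional type theories implemented in proof
assistants, as long as extensionality of functions is not added to them.

We show that this expectation is wrong. Specifically:
\begin{enumerate}
\item A weakly final coalgebra with case analysis, for a finite one-sorted
signature, is compatible with choice and Church's Thesis if and only if the
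signature has finitely many trees. The $\xi$-rule plays no part in this.
Without case analysis every signature is compatible.
\item No arithmetic doctrine in which $\lambda$-abstraction commutes with
substitution satisfies both principles consistently. So the failure of the
$\xi$-rule in $\PAsm$ cannot be repaired by a better choice of codes.
\item The type theory of Rocq (formerly Coq) proves $\neg\CTS$, because of
its coinductive types. The type theory of Lean proves $\neg\CTS$, because
of proof irrelevance. Neither proof uses axioms or quotients.
\item Each of the $\eta$-rules for the natural numbers and for the empty
type refutes $\CTS$. By P\'edrot's theorem, neither these rules nor
coinductive types with case analysis are conservative over $\MLTT$.
\end{enumerate}

The closest earlier result is due to Berger and Setzer \cite{BS}. They
proved that no decidable definitional equality on streams validates the
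expansion of a stream into its head and its tail. The machine in
section~\ref{sec:rosser} follows their idea, and (i) can be seen as an
internal form of their theorem. It concerns propositional equality, which
need not be decidable; the point is that choice and Church's Thesis provide
a numerical invariant of it, and that is enough. The result on Lean is
related in the same way to the undecidability of its definitional equality
\cite{Car}, but it needs only propositional irrelevance. An earlier
refutation of a principle stated with $\Sigma$ that avoids extensionality
is that of Escard\'o and Xu \cite{EX}, for Brouwer's continuity principle.

Section~\ref{sec:recap} recalls arithmetic doctrines. In
section~\ref{sec:rosser} we isolate the configuration which is responsible
for all the negative results. Sections~\ref{sec:coind} and~\ref{sec:xi}
prove (i) and (ii). In section~\ref{sec:tt} we move to type theory and prove
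(iii) and (iv), together with a continuity theorem for functions on streams
which need not respect bisimilarity.

\section{Arithmetic doctrines: a brief recap}\label{sec:recap}

We follow the terminology of \cite{MPR}. Let $\C$ be a category with finite
products. A \dfn{weak exponential} of $B$ with $A$ is an arrow
$\mathrm{ev}\colon W\times A\to B$ such that every $f\colon Z\times A\to B$
has a \dfn{transpose}, that is, an arrow $g\colon Z\to W$ with
$\mathrm{ev}\circ(g\times\id)=f$. Transposes need not be unique.

A \dfn{weak hyperdoctrine} is a contravariant functor $P$ from a category
$\C$ with finite products and weak exponentials to Heyting algebras, which
has equality predicates, and both quantifiers subject to the
Beck--Chevalley condition. It interprets many-sorted intuitionistic logic
with equality, with the objects of $\C$ as sorts and the arrows as terms.
We argue informally in that logic. The doctrine is \dfn{consistent} when
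$\vdash\bot$ does not hold.

A \dfn{parameterized natural number object} is a triple
$(\NN,0,\mathsf s)$ such that, for all $a\colon A\to Y$ and
$f\colon Y\to Y$, there is a unique $k\colon A\times\NN\to Y$ with
$k(x,0)=a(x)$ and $k(x,\mathsf sn)=f(k(x,n))$, these being equations between
arrows. It supports primitive recursion with parameters. An
\dfn{arithmetic doctrine} is a weak hyperdoctrine with such an object, in
which induction holds for all predicates. We also require
$\vdash\neg(0=1)$, so that the logic contains Heyting Arithmetic.

Let $T\colon\NN^3\to\NN$ and $U\colon\NN\to\NN$ be Kleene's test and output
functions. We write $T(e,x,y)$ also for the formula $T(e,x,y)=1$, and we
put
\begin{align*}
\text{$e$ computes $f$}\quad&\text{for}\quad
\forall_{x}\,\exists_{y}\,[T(e,x,y)\wedge U(y)=f(x)],\\
e\halt v\quad&\text{for}\quad\exists_{k}\,[T(e,e,k)\wedge U(k)=v].
\end{align*}
The only property of $T$ and $U$ used in the negative results is
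\begin{equation}\label{eq:unique}
T(e,x,y)\wedge T(e,x,y')\vdash y=y'.
\end{equation}
So they apply equally to any model of computation given by a step-indexed
evaluator: let $y$ encode the first step at which a value appears, together
with that value.

\begin{defi}
Let $P$ be an arithmetic doctrine.
\begin{enumerate}
\item The \dfn{Axiom of Choice} \AC\ \dfn{holds on} $A$ if, for every $B$
and every $R$ in $P(A\times B)$,
\[
\forall_{a:A}\,\exists_{b:B}\,R(a,b)\vdash
\exists_{w:W}\,\forall_{a:A}\,R(a,\mathrm{ev}(w,a)),
\]
where $W$ is a weak exponential of $B$ with $A$. It \dfn{holds in} $P$ if
it holds on every object.
\item The \dfn{Type-theoretic Church's Thesis} \TCT\ is the sentence
\[
\forall_{w:W}\,\exists_{e:\NN}\,(\text{$e$ computes $\mathrm{ev}(w,-)$}),
\]
where $W$ is a weak exponential of $\NN$ with $\NN$.
\end{enumerate}
\end{defi}

Substituting a transpose into \TCT\ gives, for every arrow
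$g\colon Z\times\NN\to\NN$,
\begin{equation}\label{eq:tct}
\vdash\forall_{z:Z}\,\exists_{e:\NN}\,(\text{$e$ computes $g(z,-)$}).
\end{equation}

\begin{exa}\label{ex:pasm}
A partitioned assembly is a set $A$ with a function
$|{-}|\colon A\to\mathbb N$. An arrow of $\PAsm$ is a function $f$ tracked by
some number $b$, in the sense that $\varphi_b(|x|)=|f(x)|$ for all $x$. The
doctrine of variations $\Psi_{\PAsm}$ sends $A$ to the poset reflection of
$\PAsm/A$. It is consistent and arithmetic, and it satisfies \AC\ and \TCT.
Its elementary quotient completion is the doctrine of subobjects of $\Eff$,
which satisfies \TCT. See \cite[Section~4]{MPR}.
\end{exa}

\section{Rosser pairs}\label{sec:rosser}

The usual argument against extensionality identifies two functions on the
ground that a computation \emph{never} halts. This needs infinitely many
values at once. The observation of this section is that it suffices to
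identify two elements on the ground that a computation \emph{does} halt,
with a given result. Such an identification can be made in finitely many
steps.

An \dfn{observation} on an object $S$ is an arrow
$o\colon S\times\NN\to\NN$. We write $s\apart s'$ for
$\exists_n\,\neg(o(s,n)=o(s',n))$.

\begin{defi}
A \dfn{Rosser pair} in $S$ consists of an observation on $S$ and two arrows
$a,b\colon\NN\to S$ such that
\begin{align}
e\halt1&\ \vdash\ a(e)=b(e),\tag{R1}\\
e\halt0&\ \vdash\ a(e)\apart b(e).\tag{R2}
\end{align}
\end{defi}

Nothing is required when the computation of $e$ on $e$ diverges.

\begin{thm}\label{thm:rosser}
Let $P$ be an arithmetic doctrine which satisfies \TCT, and let $(o,a,b)$ be
a Rosser pair in $S$.
\begin{enumerate}
\item For every arrow $c\colon Z\times S\to\NN$,
\[
\vdash\forall_{z:Z}\,\exists_{e:\NN}\,
[\,c(z,a(e))=c(z,b(e))\ \wedge\ a(e)\apart b(e)\,].
\]
\item If \AC\ holds on $S$, then $P$ is inconsistent.
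\end{enumerate}
\end{thm}

\begin{proof}
(i) Define $g\colon Z\times\NN\to\NN$ by $g(z,e)=0$ if
$c(z,a(e))=c(z,b(e))$, and $g(z,e)=1$ otherwise. Given $z$, take by
\eqref{eq:tct} an $e$ which computes $g(z,-)$. Then $e\halt g(z,e)$. If
$g(z,e)=1$, then $a(e)=b(e)$ by (R1), and so $g(z,e)=0$, which is absurd.
Hence $g(z,e)=0$. This is the first conjunct, and (R2) gives the second.

(ii) By \eqref{eq:tct}, for each $s:S$ some number computes $o(s,-)$. Let
$c\colon Z\times S\to\NN$ be a weak exponential. By \AC\ there is $z:Z$ such
that $c(z,s)$ computes $o(s,-)$ for all $s$. By \eqref{eq:unique}, the
equation $c(z,s)=c(z,s')$ then implies $\neg(s\apart s')$. This contradicts
(i).
\end{proof}

Most of our Rosser pairs come from one machine. Its object of states is
$X=\NN\times\NN\times\NN$. The state $(0,e,k)$ is about to test whether
$T(e,e,k)$. The states $x_0=(1,0,0)$ and $x_1=(2,0,0)$ are stationary. The
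transition $t\colon X\to X$ is given by $t(j,e,k)=(j,e,k)$ for $j>0$ and
\[
t(0,e,k)=
\begin{cases}
(0,e,k+1)&\text{if not $T(e,e,k)$,}\\
x_0&\text{if $T(e,e,k)$ and $U(k)=1$,}\\
x_1&\text{if $T(e,e,k)$ and $U(k)\neq1$.}
\end{cases}
\]
The output $h\colon X\to\NN$ is $1$ on the states $(j,e,k)$ with $j\geq2$,
and $0$ on the others. So $h(x_0)=0$ and $h(x_1)=1$. By \eqref{eq:unique}
and induction, $T(e,e,k)$ implies
\begin{equation}\label{eq:run}
t^n(0,e,0)=(0,e,n)\ \text{ for }n\leq k,\qquad
t^{k+1}(0,e,0)=
\begin{cases}x_0&\text{if $U(k)=1$,}\\ x_1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:merge}
Suppose that $u\colon X\to S$ satisfies
\begin{equation}\label{eq:merge}
h(x)=0\ \wedge\ h(y)=0\ \wedge\ u(t(x))=u(t(y))\ \vdash\ u(x)=u(y).
\end{equation}
Then the arrows $a(e)=u(0,e,0)$ and $b(e)=u(x_0)$ satisfy \textup{(R1)}.
\end{lem}

\begin{proof}
Assume $T(e,e,k)$ and $U(k)=1$. Since $t(x_0)=x_0$, condition
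\eqref{eq:merge} with $y=x_0$ says that $u(t(0,e,n))=u(x_0)$ implies
$u(0,e,n)=u(x_0)$. For $n=k$ the premise holds because $t(0,e,k)=x_0$. For
$n<k$ we have $t(0,e,n)=(0,e,n+1)$. So induction on $i\leq k$ gives
$u(0,e,k-i)=u(x_0)$, and we take $i=k$.
\end{proof}

\section{Coinductive types}\label{sec:coind}

A \dfn{signature} $\Sigma$ consists of symbols $0,\dots,m-1$, where
$m\geq1$, with finite arities $n_0,\dots,n_{m-1}$. Let $r$ be the largest
arity. The \dfn{$\Sigma$-trees} are the finite and infinite closed terms over
$\Sigma$. Two unary symbols give the binary streams. One unary symbol and
one constant give the conatural numbers.

The following definition does not assume that $\C$ has coproducts.

\begin{defi}
Let $P$ be an arithmetic doctrine.
\begin{enumerate}
\item A \dfn{$\Sigma$-coalgebra} is an object $Y$ with arrows
$\ell\colon Y\to\NN$ and $t_1,\dots,t_r\colon Y\to Y$ such that
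$\vdash\forall_y\,\ell(y)<m$.
\item A \dfn{homomorphism} is an arrow $u\colon Y\to S$ between coalgebras
such that $\vdash\forall_y\,\ell(u(y))=\ell(y)$ and, for $j<m$ and
$1\leq i\leq n_j$,
\[\ell(y)=j\ \vdash\ t_i(u(y))=u(t_i(y)).\]
\item A coalgebra $S$ is \dfn{weakly final} if every coalgebra has a
homomorphism to it.
\item A coalgebra $S$ \dfn{has case analysis} if, for each $j<m$,
\[
\ell(s)=j\ \wedge\ \ell(s')=j\ \wedge
\bigwedge_{1\leq i\leq n_j}t_i(s)=t_i(s')\ \vdash\ s=s'.
\]
\end{enumerate}
\end{defi}

Condition (iv) holds whenever every element is provably obtained by
applying a constructor to its immediate subterms. It is the injectivity
half of Lambek's lemma, and it is weaker than the principle that bisimilar
elements are equal, see \cite{BS}.

Weak finality alone is harmless.

\begin{prop}\label{prop:weak}
For every signature $\Sigma$, the doctrine $\Psi_{\PAsm}$ has a weakly final
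$\Sigma$-coalgebra.
\end{prop}

\begin{proof}
Let $S$ be the set of tuples of numbers $(p,q_1,\dots,q_r,n)$ such that
$\varphi_p(\varphi_{q_{i_k}}(\cdots\varphi_{q_{i_1}}(n)\cdots))$ is defined and
less than $m$ for every word $i_1\dots i_k$ over $\{1,\dots,r\}$, including
the empty word. Let $|{-}|$ be a recursive coding of tuples. Put
\[
\ell(p,\vec q,n)=\varphi_p(n),\qquad
t_i(p,\vec q,n)=(p,\vec q,\varphi_{q_i}(n)).
\]
These functions are tracked. Given a coalgebra $Y$, choose $p$ tracking its
$\ell$ and $q_i$ tracking its $t_i$. Then $u(y)=(p,\vec q,|y|)$ belongs to
$S$, the function $u$ is tracked, and $\ell u=\ell$ and $t_iu=ut_i$.
\end{proof}

\begin{prop}\label{prop:coind}
Suppose that $\Sigma$ has at least two symbols, one of them of positive
arity. In an arithmetic doctrine, every weakly final $\Sigma$-coalgebra $S$
with case analysis has a Rosser pair.
\end{prop}

\begin{proof}
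We may assume $n_0>0$. Make $X$ a coalgebra by $\ell=h$ and
$t_1=\dots=t_r=t$, and take a homomorphism $u\colon X\to S$. Put
\[
a(e)=u(0,e,0),\qquad b(e)=u(x_0),\qquad o(s,n)=\ell(t_1^n(s)).
\]
If $h(x)=0$, then $\ell(u(x))=0$ and $t_i(u(x))=u(t(x))$ for
$1\leq i\leq n_0$. So case analysis for $j=0$ gives \eqref{eq:merge}, and
(R1) holds by Lemma~\ref{lem:merge}.

Assume $T(e,e,k)$ and $U(k)=0$. By \eqref{eq:run}, the states $t^n(0,e,0)$
have output $0$ for $n\leq k$. So, by induction,
$t_1^n(a(e))=u(t^n(0,e,0))$ for $n\leq k+1$. Therefore
$o(a(e),k+1)=h(x_1)=1$. On the other hand $t_1(u(x_0))=u(x_0)$, so
$o(b(e),k+1)=0$. This proves (R2).
\end{proof}

\begin{thm}\label{thm:class}
For a signature $\Sigma$ the following are equivalent.
\begin{enumerate}
\item Some consistent arithmetic doctrine satisfying \AC\ and \TCT\ has a
weakly final $\Sigma$-coalgebra with case analysis.
\item $\Sigma$ has only one symbol, or all its symbols are constants.
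\item There are finitely many $\Sigma$-trees.
\end{enumerate}
\end{thm}

\begin{proof}
(i) implies (ii) by Proposition~\ref{prop:coind} and
Theorem~\ref{thm:rosser}. Assume (ii), and consider in $\PAsm$ the object
$S=\{0,\dots,m-1\}$ with $|j|=j$, $\ell(j)=j$ and $t_i=\id$. It has case
analysis since $\ell$ is injective. The labelling of any coalgebra is a
homomorphism to $S$, since either $S$ is a singleton or $r=0$. So (i) holds
by Example~\ref{ex:pasm}.

Under (ii) there are exactly $m$ trees. If (ii) fails, say $m\geq2$ and
$n_0>0$, then for each $k$ there is a tree in which the symbol $1$ first
occurs at depth $k$.
\end{proof}

\begin{rem}
In $\Eff$ the final coalgebra of binary streams is the quotient, by
bisimilarity, of the partitioned assembly in Proposition~\ref{prop:weak}.
Choice holds on the latter object and fails on the former. Since \TCT\ holds
in $\Eff$, the results above locate the failure earlier: choice fails on
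every intermediate quotient coalgebra which has case analysis.
\end{rem}

\section{Abstraction and the $\xi$-rule}\label{sec:xi}

In a weak hyperdoctrine one cannot substitute inside a $\lambda$-term.
To do so one needs the following structure, which expresses the $\beta$-rule
and the $\xi$-rule without the $\eta$-rule, as in \cite{Hay}.

\begin{defi}
A \dfn{natural abstraction} for a weak exponential
$\mathrm{ev}\colon W\times\NN\to\NN$ assigns to each
$f\colon Z\times\NN\to\NN$ a transpose $\Lambda f\colon Z\to W$, so that
$(\Lambda f)\circ g=\Lambda(f\circ(g\times\id))$ for all $g\colon Z'\to Z$.
\end{defi}

Every exponential has a natural abstraction. It is observed in
\cite[Section~4]{MPR} that $\PAsm$ is not cartesian closed, because
exponentials and finite limits would give extensionality of functions. The
next theorem needs neither finite limits nor uniqueness of transposes.

\begin{lem}\label{lem:cases}
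Two arrows $f,g\colon Z\times\NN\to Y$ are equal if they become equal both
after substituting $0$ and after substituting $\mathsf sn$ for the second
argument.
\end{lem}

\begin{proof}
Both $(z,n)\mapsto(z,n,f(z,n))$ and $(z,n)\mapsto(z,n,g(z,n))$ are obtained by
iterating $(z,n,y)\mapsto(z,\mathsf sn,f(z,\mathsf sn))$ from
$z\mapsto(z,0,f(z,0))$. So they are equal by the universal property of $\NN$.
\end{proof}

\begin{thm}\label{thm:xi}
In an arithmetic doctrine, a weak exponential $W$ of $\NN$ with $\NN$ which
has a natural abstraction has a Rosser pair. So the doctrine is
inconsistent if it satisfies \AC\ and \TCT.
\end{thm}

\begin{proof}
Let $f\colon X\times\NN\to\NN$ be $f(x,n)=h(t^n(x))$, and let $u=\Lambda f$.
The arrows $t^{\mathsf sn}(x)$ and $t^n(t(x))$ are both obtained by iterating
$t$ from $t$. So we have the equations between arrows
\[f(x,0)=h(x),\qquad f(x,\mathsf sn)=f(t(x),n).\]
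Define $C\colon\NN\times W\times\NN\to\NN$ by primitive recursion:
\[C(i,w,0)=i,\qquad C(i,w,\mathsf sn)=\mathrm{ev}(w,n).\]
By Lemma~\ref{lem:cases}, the arrows $f(x,n)$ and $C(h(x),u(t(x)),n)$ are
equal. Applying $\Lambda$ and using naturality,
\begin{equation}\label{eq:unfold}
u=(\Lambda C)\circ\langle h,u\circ t\rangle.
\end{equation}
This implies \eqref{eq:merge}, so $a(e)=u(0,e,0)$ and $b(e)=u(x_0)$ satisfy
(R1). Take $\mathrm{ev}$ as the observation. If $T(e,e,k)$ and $U(k)=0$, then
by \eqref{eq:run} we have $\mathrm{ev}(a(e),k+1)=h(x_1)=1$, while
$\mathrm{ev}(b(e),k+1)=h(x_0)=0$. This is (R2). The last claim follows from
Theorem~\ref{thm:rosser}.
\end{proof}

\begin{cor}
No consistent arithmetic doctrine on a cartesian closed category satisfies
\AC\ and \TCT. No weak exponential of $\NN$ with $\NN$ in $\PAsm$ has a
natural abstraction.
\end{cor}

\begin{rem}
Three requirements are in conflict here: the $\xi$-rule, uniqueness of
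recursion on $\NN$, and choice with Church's Thesis. Any two of them can be
met. The category of sets meets the first two, $\Psi_{\PAsm}$ the last two,
and P\'edrot's type theory \cite{Ped} the first and the last.
\end{rem}

\section{Church's Thesis in type theory}\label{sec:tt}

By $\MLTT$ we mean intensional Martin-L\"of type theory with $\Pi$-types,
$\Sigma$-types, identity types, $\NN$, an empty type and one universe. By
$\CIC$ we mean the Calculus of Inductive Constructions, with its sort
$\Prop$. In $\CIC$ we write $\CTE$ for the proposition obtained from $\CTS$
by replacing $\Sigma$ with $\exists$.

The proofs of section~\ref{sec:rosser} use only arithmetic, with induction
for all formulas, and the laws of equality. So they can be read in these
theories, with the identity type as equality. The sentence $\CTS$ gives
\eqref{eq:tct}, and its first projection gives the choice function in the
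proof of Theorem~\ref{thm:rosser}(ii). Hence:

\begin{lem}\label{lem:tt}
An extension of $\MLTT$ or of $\CIC$ in which some type has a Rosser pair
proves $\neg\CTS$.
\end{lem}

We begin with Rocq. Consider its coinductive type $\Str$ with the single
constructor $\cons\colon\NN\to\Str\to\Str$. Define $\hd$ and $\tl$ by pattern
matching and write $s_n$ for $\hd(\tl^ns)$. Dependent pattern matching proves
\begin{equation}\label{eq:eta}
s=\cons\,(\hd\,s)\,(\tl\,s).
\end{equation}
Proposition~\ref{prop:coind} applies to such types. Since a corecursive
definition in Rocq may also stop and return a given stream, we can prove
more. The next statement is a form of Markov's theorem that effective
operations have no effective discontinuity \cite{Mar}. It differs from that
theorem in that $c$ is not assumed to be extensional.

\begin{thm}\label{thm:cont}
The type theory of Rocq proves that $\CTE$ implies the following. Let
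$c\colon\Str\to\NN$ be any function, let $s:\Str$, and let
$r\colon\NN\to\Str$ be such that $r(k)_n=s_n$ whenever $n\leq k$. Then there
exists $k$ with $c(r(k))=c(s)$.
\end{thm}

\begin{proof}
Let $z(k)$ be $s$ if $U(k)=1$, and $r(k)$ otherwise. Define by guarded
corecursion
\[
w(e,k)=
\begin{cases}
\cons\ s_k\ (\tl^{k+1}z(k))&\text{if $T(e,e,k)$,}\\
\cons\ s_k\ w(e,k+1)&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:eta}, this defining equation is provable as an identity.
Suppose $T(e,e,k)$. For $n\leq k$ we have $z(k)_n=s_n$, so \eqref{eq:eta}
gives
\[\tl^nz(k)=\cons\ s_n\ (\tl^{n+1}z(k)).\]
By \eqref{eq:unique} and downward induction, $w(e,n)=\tl^nz(k)$ for all
$n\leq k$. In particular $w(e,0)=z(k)$.

Let $g(e)$ be $0$ if $c(w(e,0))=c(s)$, and $1$ otherwise. Take $e$ which
computes $g$, and $k$ with $T(e,e,k)$ and $U(k)=g(e)$. If $g(e)=1$, then
$w(e,0)=s$, so $g(e)=0$, which is absurd. Hence $g(e)=0$ and $w(e,0)=r(k)$.
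Therefore $c(r(k))=c(s)$.
\end{proof}

\begin{cor}\label{cor:rocq}
The type theory of Rocq proves $\neg\CTS$ without axioms.
\end{cor}

\begin{proof}
Assume $\CTS$. Then $\CTE$ holds, and there is $c\colon\Str\to\NN$ such that
$c(s)$ computes $\lambda n.\,s_n$ for all $s$. Let $s$ be a stream of zeros,
and let $r(k)$ consist of $k+1$ zeros followed by ones. By
Theorem~\ref{thm:cont} there is $k$ with $c(r(k))=c(s)$. By
\eqref{eq:unique}, $r(k)_{k+1}=s_{k+1}$, that is, $1=0$.
\end{proof}

We turn to \dfn{proof irrelevance}, the statement
$\forall_{A:\Prop}\,\forall_{p,q:A}\ p=q$. The proof of the next theorem uses
no coinductive types.

\begin{thm}\label{thm:pi}
$\CIC$ proves that proof irrelevance implies $\neg\CTS$.
\end{thm}

\begin{proof}
Let $H(e)$ be the proposition $\exists_k\,T(e,e,k)$. There is a term
\[
\mu\colon\Pi_{e:\NN}\,(H(e)\to\NN)\qquad\text{with}\qquad
T(e,e,\mu(e,q))\ \text{ for all }q:H(e).
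\]
This is the standard guarded minimisation, see \cite[Section~2]{For}. Indeed,
let $n'\prec n$ mean that $n'=n+1$ and not $T(e,e,n)$. Then $H(e)$ implies
that $0$ is accessible, and $\mu$ is defined by recursion on the proof of
accessibility.

Fix a term $\delta(e,n):T(e,e,n)+\neg T(e,e,n)$. Since $\Prop$ is closed under
products, the type
\[R(e)\ =\ \forall_{n:\NN}\,(T(e,e,n)\to H(e))\]
is a proposition. For $\rho:R(e)$ and $v:\NN$ define two functions
$\NN\to\NN$:
\begin{align*}
F(e,\rho)&=\lambda n.\ \mathsf{case}\ \delta(e,n)\ \mathsf{of}\
\mathsf{inl}\,p\Rightarrow U(\mu(e,\rho\,n\,p))\ \mid\
\mathsf{inr}\,p\Rightarrow0,\\
G(e,v)&=\lambda n.\ \mathsf{case}\ \delta(e,n)\ \mathsf{of}\
\mathsf{inl}\,p\Rightarrow v\ \mid\ \mathsf{inr}\,p\Rightarrow0.
\end{align*}
Take application as the observation on $\NN\to\NN$, and put
\[a(e)=F(e,\lambda n\,p.\,\langle n,p\rangle),\qquad b(e)=G(e,1).\]

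Suppose $p_0:T(e,e,k)$, and let $q=\langle k,p_0\rangle:H(e)$. By proof
irrelevance for $R(e)$, the terms $\lambda n\,p.\,\langle n,p\rangle$ and
$\lambda n\,p.\,q$ are equal. So $a(e)=F(e,\lambda n\,p.\,q)$. The right-hand
side is $\beta$-convertible to $G(e,U(\mu(e,q)))$. By \eqref{eq:unique} we have
$\mu(e,q)=k$, and therefore
\[a(e)=G(e,U(k)).\]
If $U(k)=1$, this is (R1). Case analysis on $\delta(e,k)$ shows that
$G(e,v)(k)=v$, since the second case contradicts $p_0$. So, if $U(k)=0$, then
$a(e)(k)=0$ and $b(e)(k)=1$, which is (R2). Now apply Lemma~\ref{lem:tt}.
\end{proof}

\begin{cor}\label{cor:lean}
The type theory of Lean proves $\neg\CTS$ without axioms and without
quotient types. So does $\CIC$ extended with propositional extensionality.
\end{cor}

\begin{proof}
Lean has the inductive types and the recursion on accessibility used above,
and in it proof irrelevance holds by reflexivity \cite{Car}. In $\CIC$,
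propositional extensionality implies proof irrelevance, see \cite{For}.
\end{proof}

\begin{rem}
Choice from $\NN\to\NN$ to $\NN$ turns $\CTE$ into the assertion that $\CTS$
is inhabited. So these two axioms are jointly inconsistent in Rocq and in
Lean. The survey \cite{For} lists this incompatibility under the hypothesis
of extensionality of functions. Our results do not count against $\CTE$
alone, which holds in $\Eff$.
\end{rem}

Finally we consider two rules for judgemental equality. The
\dfn{$\eta$-rule for $\NN$} concludes $y\equiv y':\NN$ in a context
$\Gamma,n:\NN$ from $y[0/n]\equiv y'[0/n]$ and
$y[\mathsf sn/n]\equiv y'[\mathsf sn/n]$. It follows from judgemental
uniqueness of recursion. The \dfn{$\eta$-rule for the empty type} concludes
$y\equiv y':\NN$ in any context in which the empty type has an element.

\begin{thm}\label{thm:etarules}
$\MLTT$ with either of these two rules proves $\neg\CTS$.
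\end{thm}

\begin{proof}
For the first rule, define $f\colon\NN\to X\to\NN$ by $f\,0\equiv h$ and
$f\,(\mathsf sn)\equiv\lambda x.\,f\,n\,(t(x))$, and put
$u(x)=\lambda n.\,f\,n\,x$. Define $C$ as in the proof of
Theorem~\ref{thm:xi}. The rule gives $f\,n\,x\equiv C(h(x),u(t(x)),n)$, so
\[u(x)\equiv\lambda n.\,C(h(x),u(t(x)),n)\]
by the $\xi$-rule. This is \eqref{eq:unfold}, and we get a Rosser pair as
before.

For the second rule, let $D(e,n)$ be the type $T(e,e,n)\times(U(n)=0)$. It is
decidable, so there is a term $K(e,n)\colon(D(e,n)\to\NN)\to\NN$ which applies
its argument to an element of $D(e,n)$ if there is one, and returns $0$
otherwise. Put
\[
a(e)=\lambda n.\,K(e,n)(\lambda p.\,1),\qquad
b(e)=\lambda n.\,K(e,n)(\lambda p.\,0).
\]
In a context containing proofs of $T(e,e,k)$ and $U(k)=1$, a variable
$p:D(e,n)$ yields an element of the empty type by \eqref{eq:unique}. So
$\lambda p.\,1\equiv\lambda p.\,0$, and $a(e)\equiv b(e)$. This gives (R1). If
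$T(e,e,k)$ and $U(k)=0$, then $a(e)(k)=1$ and $b(e)(k)=0$, which gives (R2).
In both cases Lemma~\ref{lem:tt} applies.
\end{proof}

\begin{cor}
Let $\Sigma$ be a signature with infinitely many trees.
\begin{enumerate}
\item $\MLTT$ cannot define a weakly final $\Sigma$-coalgebra with case
analysis, even if all its equations are only required to hold
propositionally.
\item The extension of $\MLTT$ by such a coalgebra, or by either
$\eta$-rule, is not conservative.
\end{enumerate}
\end{cor}

\begin{proof}
P\'edrot \cite{Ped} proves that $\MLTT$ has a consistent extension in which
$\CTS$ is inhabited, for a step-indexed evaluator definable in $\MLTT$. So
$\MLTT$ does not prove $\neg\CTS$. As noted after \eqref{eq:unique}, our
arguments apply to that evaluator. Each of the extensions proves $\neg\CTS$,
by the proof of Proposition~\ref{prop:coind} with Lemma~\ref{lem:tt}, or by
Theorem~\ref{thm:etarules}.
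\end{proof}

\section{Conclusion}

Leaving out extensionality of functions is not enough to keep a theory
consistent with choice and Church's Thesis. A single corecursive equation,
holding as an identity, already destroys consistency, and so does the
irrelevance of proofs of termination. For a two-level foundation this means
that case analysis on infinite coinductive types, like extensionality, has
to wait for the quotient completion. For Rocq and Lean it means that no
operator which provably returns a program for each function $\NN\to\NN$ can
be added consistently.

We have not obtained a general criterion for consistency with the two
principles. Theorem~\ref{thm:class} is a complete answer only for one-sorted
finitary coinductive types. In particular we leave open whether $\CTS$ is
consistent, in the presence of the $\xi$-rule, with coinductive types that
lack case analysis, or with proof irrelevance when recursion on
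accessibility is restricted to propositions.

\end{document}
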